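# The Weight of Dependence among Powers of Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ticket $T(F)$ of a family $F$ of $r$ pairwise non-proportional forms of degree $d$ is the set of $m$ for which their $m$-th powers are linearly dependent. Reznick showed that $|T(F)|\le\binom{r-1}2$ and asked whether quadratic growth is possible. We prove that $|T(F)|\le\sqrt{8d}\,r^{3/2}$ if the forms are pairwise coprime, and that $|T(F)|\le 4sd\,r^{3/2}$ if no $s+1$ of them share a factor. We also prove Reznick's conjecture that every finite set of positive integers is a ticket, and construct tickets containing $(2-o(1))r$ consecutive integers.

## 1. Introduction and definitions

We begin with two families from Reznick's paper [11].

**Example 1.** The four quadratics
$$f_j=i^jx^2+(-1)^j\sqrt2\,xy-i^{-j}y^2,\qquad 0\le j\le 3,$$
due to Desboves and Elkies, have linearly dependent $m$-th powers exactly when $m=1,2,5$.

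**Example 2.** The $m$-th powers of $r$ pairwise non-proportional binary linear forms satisfy exactly $r-1-m$ independent relations for $m\le r-2$, and none for larger $m$.

Throughout, $F=\{f_1,\dots,f_r\}$ is a family of $r\ge2$ pairwise non-proportional complex forms of degree $d\geq 1$. For $m\ge1$, let $\delta_m$ be the dimension of the space of linear relations among the $f_j^m$. The *ticket* and the *weight* of $F$ are
$$T(F)=\{m:\delta_m>0\},\qquad \omega(F)=\sum_{m\ge1}m\,\delta_m .$$
The elements of a ticket are distinct positive integers, so
$$|T(F)|^2\le 2\,\omega(F).\tag{1.1}$$
We write $s(F)$ for the largest number of members of $F$ with a common non-constant factor. Thus $s(F)=1$ means that the forms are pairwise coprime, as they are if they are irreducible.

We shall often use Green's theorem [6]:
$$m\in T(F)\implies m\le r(r-2).\tag{1.2}$$
Its order of magnitude is correct, since Molluzzo found relations with $m$ about $r^2/4$ (see [10], [11]). Reznick proved $|T(F)|\le\binom{r-1}2$, with a refinement to about $\frac{d-1}{2d}r^2$ in degree $d$. The longest tickets in [11] have $\frac32r-3$ elements. He asked for the true rate of growth, and in particular whether $cr^2$ can be attained. Binary quadratics are studied further in [12]. The question of when powers become independent has reappeared in the theory of polynomial neural networks [4], [5], where the bounds used are still quadratic. I know of no published subquadratic bound on $|T(F)|$ for pairwise coprime forms of any fixed degree $d\ge2$.

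Our main result is that
$$\omega(F)\le 4d\bigl(1+2s(s-1)d\bigr)r^3,\qquad s=s(F).$$
For fixed $d$ and $s$, the exponent 3 is best possible, because Example 2 has weight $\binom r3$. By (1.1), such tickets have size $O(r^{3/2})$. For binary forms satisfying an explicit transversality condition, we remove the dependence on $d$. We do **not** obtain a subquadratic bound that holds for all families uniformly in $d$ and $s$.

One reduction is made once and for all. Restricting $F$ to a general line preserves non-proportionality and cannot decrease any $\delta_m$. Moreover, any $s+1$ members have a common zero set of codimension at least two, which a general line misses. So in proving upper bounds we may assume that:

- the $f_j$ are binary forms;
- at most $s$ of them vanish at any point of $\mathbf P^1$;
- none is divisible by $y$.

When we set $y=1$, we write $t$ for $x$ and $D$ for $d/dt$.

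The paper is arranged as follows. In section two we replace the Wronskian by a much larger matrix, whose rank drops by about $md$ at each large $m\in T(F)$. This reduces the estimation of $\omega(F)$ to a rank computation at one complex value of $m$. In section three we carry out that computation at a negative integer and at infinity. In section four we show that every finite set is a ticket and give some long tickets. Section five contains open questions.

## 2. How heavy can a ticket be?

The idea of treating a Wronskian as a polynomial in $m$ is Reznick's. Counting its roots with multiplicity gives Conjecture 2 of [11].

**Lemma 1.** $\sum_m\delta_m\le\binom{r-1}2$. *Moreover, the functions $f_j^m$ are linearly independent for all but finitely many complex $m$.*

*Proof.* The rational functions $u_j=Df_j/f_j$ are distinct. Choose a point at which their values are finite and distinct, and evaluate there the matrix $(f_j^{-m}D^if_j^m)$, $0\le i<r$. Its $(i,j)$ entry is $u_j^im^i+O(m^{i-1})$. By Vandermonde's formula, its determinant has degree exactly $\binom r2$ in $m$. The corank is $r-1$ at $m=0$, and at least $\delta_m$ at each positive integer $m$. The order of vanishing of a determinant is at least the corank. ∎

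I claim no novelty for this inequality. It is also a case of Bol's bound [1] for the rank of the web $f_j(x,y)=\text{const}$. The exponents $m$ correspond to eigenvalues of the Euler vector field on abelian relations, as in Marín–Pereira–Pirio [9].

The Wronskian sees only the number of relations. To see the size of the exponents as well, we use differential operators of order greater than $r$. That raising the order of an annihilating operator can lower its degree is a familiar principle in computer algebra; see [3].

Let $S_a$ be the space of binary forms of degree $a$. Let $g_j$ be the squarefree part of $f_j$, and put
$$d_j=\deg g_j,\qquad P=\sum_jd_j\le rd.$$
Fix integers $n,b\ge0$. For $0\le i\le n$, let $\mathcal D_i$ be the space of operators
$$L=\sum_{|\alpha|\le i}a_\alpha\partial^\alpha,\qquad a_\alpha\in S_{b+|\alpha|}.$$
These are the polynomial operators of order at most $i$ which raise degrees by $b$. For $L\in\mathcal D_i$ and $m\in\mathbf C$, we have
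$$f_j^{-m}Lf_j^m=h_j/g_j^n,\qquad h_j\in S_{b+nd_j},\tag{2.1}$$
and the coefficients of $h_j$ are polynomials in $m$ of degree at most $i$. This defines linear maps
$$\Phi(m):\mathcal D_n\to V=\bigoplus_jS_{b+nd_j},\qquad L\mapsto(h_1,\dots,h_r).$$
Put $N=\dim V=r(b+1)+nP$. By the *corank* of $\Phi(m)$ we mean $N-\operatorname{rank}\Phi(m)$. For the rest of this section, assume that
$$n\ge r,\qquad n>s^2,\qquad b\ge P.\tag{2.2}$$

**Lemma 2.** *For every integer $m\ge n$, the corank of $\Phi(m)$ is at least $\delta_m(md+b+1)$.*

*Proof.* Put $\delta=\delta_m$, and let $\lambda^{(1)},\dots,\lambda^{(\delta)}$ be a basis of the relations among the $f_j^m$. Since $m\ge n$, each $f_j^m/g_j^n$ is a form. Define a map of vector bundles on $\mathbf P^1$ by
$$\psi:\bigoplus_j\mathcal O(b+nd_j)\to\mathcal O(b+md)^{\delta},\qquad (h_j)\mapsto\Bigl(\sum_j\lambda_j^{(a)}h_jf_j^m/g_j^n\Bigr)_{a=1}^{\delta}.$$
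If $\psi$ failed to be surjective at a point, some non-zero relation would involve only forms vanishing at that point. There are at most $s$ of these, and $m>s^2$, so this contradicts (1.2). Hence $\mathcal K=\ker\psi$ has rank $r-\delta$ and degree $rb+nP-\delta(b+md)$.

Applying $L$ to each relation shows that the image of $\Phi(m)$ lies in $H^0(\mathcal K)$. By the Wronskian criterion, the matrix $(D^if_j^m)$, $0\le i<r$, has rank $r-\delta$ at a general point. So the images of the operators $y^{b+i}\partial_x^i$ span the general fibre of $\mathcal K$.

Now $\mathcal K$ is a direct sum of line bundles, and the last remark shows that none of them has negative degree. Therefore
$$\dim H^0(\mathcal K)=\deg\mathcal K+r-\delta=N-\delta(md+b+1).\qquad∎$$

Let $\rho_i$ be the rank over $\mathbf C(m)$ of the restriction of $\Phi(m)$ to $\mathcal D_i$. It is also the maximum of the ranks at complex values of $m$.

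**Lemma 3.** $\rho_i\ge\min(i+1,r)\,(b+1)+\max(i-r+1,0)\,P$.

*Proof.* Fix an irrational real $m$ for which the $f_j^m$ are independent. We use only the operators $\sum_{l\le i}a_l(t)D^l$ with $\deg a_l\le b+l$. No non-zero operator of order less than $r$ kills all the $f_j^m$, which proves the lemma for $i<r$.

Suppose that $L$ has exact order $l$ and kills all the $f_j^m$. We claim that its leading coefficient $a_l$ is divisible by $g_1\cdots g_r$. Granting this, each order $l\ge r$ adds $b+l+1$ to the dimension of our space of operators, and at most $b+l+1-P$ to the dimension of the kernel. The lemma follows.

To prove the claim, let $p$ be a zero of exactly $\sigma$ of the $f_j$. Put $\tau=t-p$ and $\kappa=\max_v(v-\operatorname{ord}_pa_v)$. Then
$$L\tau^\mu=\chi(\mu)\tau^{\mu-\kappa}+\text{higher terms},$$
where $\chi$ is a non-zero polynomial of degree at most $l$. Every $v$ attaining the maximum is at least $\kappa$, so $\chi$ vanishes at the integers in $[0,\kappa)$. Thus $\chi$ has at most $l-\kappa\le\operatorname{ord}_pa_l$ roots which are not integers.

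On the other hand, each of our $\sigma$ functions $f_j^m$ is $\tau^{\nu m}$ times a power series, for some integer $\nu\ge1$. By elimination among those with the same $\nu$, we obtain solutions of $L$ with $\sigma$ distinct irrational leading exponents. These are roots of $\chi$, so $\sigma\le\operatorname{ord}_pa_l$. ∎

**Lemma 4.** *Assume (2.2). If $\Phi(m_1)$ has corank at most $b+1$ for some $m_1\in\mathbf C$, then*
$$\omega(F)\le\frac{r^2}2\Bigl(\frac{b+1}d+3n\Bigr).$$

*Proof.* Put $\rho=\rho_n$ and $c=N-\rho$, so that $c\le b+1$. As coordinates on $V$, use the partial fraction expansions of the functions $h_j/g_j^n$. For each $j$ there are $b+1$ coefficients of the polynomial part. For each zero $p$ of $f_j$ and each $1\le l\le n$, there is also the coefficient of $(t-p)^{-l}$, which we call coordinate $(j,p,l)$.

Choose $\rho$ operators whose images are independent over $\mathbf C(m)$, with the first $\rho_i$ of them in $\mathcal D_i$ for every $i$. Then choose $\rho$ coordinates for which the resulting minor $\Delta(m)$ is non-zero. With $\rho_{-1}=0$,
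$$\deg\Delta\le\sum_{i=0}^n i(\rho_i-\rho_{i-1})=\sum_{i=0}^{n-1}(N-c-\rho_i).\tag{2.3}$$

Many roots of $\Delta$ are small. Let $p$ be a zero of $f_j$ of multiplicity $\nu$, and let $m=v/\nu$ for an integer $0\le v<l$. A branch of $f_j^m$ is then holomorphic at $p$ and vanishes to order $v$. So (2.1) has a pole of order at most $v$, and coordinate $(j,p,l)$ vanishes. The corresponding row is therefore divisible by a polynomial of degree $l$ with all its roots in $[0,n)$. Only $c$ rows have been omitted. Hence $\Delta$ has at least
$$P\,\frac{n(n+1)}2-cn\tag{2.4}$$
roots in $[0,n)$, counted with multiplicity.

At each $m\in T(F)$ with $m\ge n$, Lemma 2 shows that $\Delta$ vanishes to order at least
$$\delta_m(md+b+1)-c\ \ge\ dm\,\delta_m.$$
Subtract (2.4) from (2.3) and apply Lemma 3:
$$d\sum_{m\ge n}m\,\delta_m\le\sum_{i=0}^{n-1}\bigl(r(b+1)+iP-\rho_i\bigr)\le\binom r2(b+1)+n(r-1)P.$$
Finally, $P\le rd$, and Lemma 1 gives $\sum_{m<n}m\,\delta_m\le nr^2/2$. ∎

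## 3. Two useful values of $m$

### a. A negative integer

Negative powers can be told apart by their poles, and differentiation removes everything else. We first find an exponent for which the poles suffice.

**Lemma 5.** *Let $k=1+2s(s-1)d$, and let $p\in\mathbf P^1$. No non-trivial linear combination of the functions $f_l^{-k}$ with $f_l(p)=0$ is regular at $p$.*

*Proof.* Suppose that $G=\sum_{l\in J}\lambda_lf_l^{-k}$ is regular at $p$, where $\lambda_l\ne0$ and $f_l(p)=0$ for all $l\in J$. Put $\sigma=|J|$, so that $2\le\sigma\le s$. Applying (1.2) to the forms $\prod_{i\in J\setminus\{l\}}f_i$ shows that the $f_l^{-k}$, $l\in J$, are independent. Write their Wronskian as $w\prod_{l\in J}f_l^{-k}$, with $w\neq 0$.

The rational function $w$ is bounded at infinity, and $w\prod_{l\in J}g_l^{\sigma-1}$ is a polynomial. Hence $\operatorname{ord}_pw\le\sigma(\sigma-1)d$. Replacing one column of the Wronskian by the derivatives of $G$ gives $\operatorname{ord}_pw\ge k-\binom\sigma2$. Together these imply $k\le2s(s-1)d$, a contradiction. ∎

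**Theorem 1.** *Let $F$ consist of $r$ pairwise non-proportional forms of degree $d$, in any number of variables, and let $s=s(F)$. Then*
$$\omega(F)\le4d\bigl(1+2s(s-1)d\bigr)r^3\qquad\text{and}\qquad |T(F)|\le4sd\,r^{3/2}.$$
*If the forms are pairwise coprime, then $\omega(F)\le4dr^3$ and $|T(F)|\le\sqrt{8d}\,r^{3/2}$.*

*Proof.* Take $k$ as in Lemma 5, and set
$$e=kd,\qquad n=2krd,\qquad b=2krd^2-1.$$
Then (2.2) holds. We shall show that $\Phi(-k)$ has corank at most $b+1$.

Fix $j$ and a zero $p$ of $f_j$. Choose linear coordinates $X,Y$ in which $p$ is given by $X=0$. Let $C$ be the form obtained from $(f_1\cdots f_r)^k$ by removing all factors of $X$, and put $B=\deg C\le krd$. For every $l$,
$$Cf_l^{-k}=\sum_{u=1}^e\gamma_{l,u}X^{-u}Y^{B-e+u}+(\text{a form}).$$
The vector $(\gamma_{l,u})_u$ is zero if $f_l(p)\ne0$. By Lemma 5, the remaining vectors are independent. So there are numbers $\beta_u$ for which $\sum_u\beta_u\gamma_{l,u}$ is 1 when $l=j$ and 0 otherwise.

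Let $\chi_u$ be the polynomial of degree $e-1$ which equals 1 at $-u$ and vanishes at the other points of $\{-1,\dots,-e\}$. Define
$$Q=\sum_{u=1}^e\beta_uX^{u-1}Y^{e-u}\,\chi_u(X\partial_X)\circ C,$$
where $C$ acts by multiplication. The operator $Q$ has order at most $e-1$ and raises degrees by $B+e-1$. By construction,
$$Qf_j^{-k}\in X^{-1}Y^B+S_{B-1},\qquad Qf_l^{-k}\in S_{B-1}\quad(l\ne j).\tag{3.1}$$

Now put $i=n-e+1$, so that $i\ge B$. Every derivative of order $i$ kills $S_{B-1}$. For $0\le v\le B$, the derivative $\partial_X^{i-v}\partial_Y^v$ sends $X^{-1}Y^B$ to a non-zero multiple of $X^vY^{B-v}/X^{i+1}$. Consider the operators
$$a\,\partial_X^{i-v}\partial_Y^v\circ Q\in\mathcal D_n,\qquad a\in S_{b+i-B-e+1},\quad 0\le v\le B.$$
They kill $f_l^{-k}$ for $l\ne j$. Their values on $f_j^{-k}$ span all homogeneous functions of degree $b-e$ of the shape $(\text{form})/X^{i+1}$.

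Let $p$ run over the zeros of $f_j$. Since $b-e\ge0$, partial fractions show that we obtain every function of degree $b-e$ of the shape $(\text{form})/g_j^{i+1}$, still with zero in all other components. These functions form a space of dimension $b-e+(i+1)d_j+1$. Its codimension in the $j$-th summand of $V$ is
$$e+(e-2)d_j\le2kd^2.$$
Thus $\Phi(-k)$ has corank at most $2krd^2=b+1$.

Lemma 4 now gives $\omega(F)\le4kd\,r^3$. The remaining assertions follow from (1.1), because $k\le2s^2d$, and $k=1$ when $s=1$. ∎

In particular, $|T(F)|=o(r^2)$ whenever $sd=o(\sqrt r)$. For pairwise coprime forms it is enough that $d=o(r)$. In the coprime case, at most $4dr^3/M$ elements of the ticket exceed $M$. So in fixed degree, only $O(r)$ exponents can lie within a given constant factor of Green's bound.

### b. Infinity

For binary forms, put
$$H_i=\frac{\partial f_i}{\partial y}\,\partial_x-\frac{\partial f_i}{\partial x}\,\partial_y,\qquad J_{ij}=H_if_j .$$
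Up to sign, $J_{ij}$ is the Jacobian of $f_i$ and $f_j$. The hypotheses of the next theorem hold for general forms of every degree.

**Theorem 2.** *Let $F$ be a family of binary forms. Suppose that $f_1\cdots f_r$ is squarefree, that each $J_{ij}$ with $i\ne j$ is squarefree, and that $J_{ij}$ and $J_{il}$ are coprime whenever $i,j,l$ are distinct. Then, whatever the degree,*
$$\omega(F)\le4r^3\qquad\text{and}\qquad|T(F)|\le\sqrt8\,r^{3/2}.$$

*Proof.* By Theorem 1 we may assume $d\ge2$. Take $n=2r$ and $b=2rd-1$. By Lemma 4, it suffices to show that $\Phi(m)$ is surjective for large $m$.

In $\mathbf P^1\times\mathbf P^1$, with coordinates $(x:y)$ and $(\xi:\eta)$, let $\Gamma_j$ be the graph of $\nabla f_j$. Its equation is
$$\ell_j=\frac{\partial f_j}{\partial y}\,\xi-\frac{\partial f_j}{\partial x}\,\eta=0,$$
of bidegree $(d-1,1)$. The restriction of $\ell_i$ to $\Gamma_j$ is $J_{ij}$. Our hypotheses therefore imply that $\Gamma=\bigcup\Gamma_j$ has only nodes.

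Substituting $\nabla f_j$ for $(\xi,\eta)$ identifies $V$ with $\bigoplus_jH^0(\Gamma_j,\mathcal O(b+n,n))$. Let $V_0$ be the subspace of tuples whose values agree at every node.

For a bihomogeneous form $G$, let $G(\partial)$ be the operator obtained by replacing $\xi,\eta$ with $\partial_x,\partial_y$, keeping the coefficients on the left. If $G$ has bidegree $(b+n,n)$, then as $m\to\infty$,
$$m^{-n}\Phi(m)G(\partial)\longrightarrow(G|_{\Gamma_j})_j.\tag{3.2}$$
These limits fill $V_0$, because $H^1(\mathcal O(b+n-r(d-1),\,n-r))=0$.

Next let $G$ have bidegree $(b+n-r(d-1),\,n-r)$. Then $G(\partial)H_1\cdots H_r\in\mathcal D_n$. Since $H_j$ kills every power of $f_j$, the term in $m^n$ is absent, and
$$m^{1-n}\Phi(m)\bigl(G(\partial)H_1\cdots H_r\bigr)\longrightarrow\bigl(f_j\sigma_j\,G|_{\Gamma_j}\bigr)_j,\qquad \sigma_j=\Bigl(\prod_{l<j}J_{lj}\Bigr)H_j\Bigl(\prod_{l>j}J_{lj}\Bigr).\tag{3.3}$$

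Consider a node of $\Gamma_i\cap\Gamma_j$, with $i<j$, lying over a zero $p$ of $J_{ij}$. Clearly $\sigma_j(p)=0$, while
$$\sigma_i(p)=(H_iJ_{ji})(p)\prod_{l\ne i,j}J_{li}(p).$$
We have $f_i(p)\ne0$, since otherwise $J_{ij}(p)=0$ and Euler's identity would force $f_j(p)=0$. As $p$ is a simple zero of $J_{ji}$, Euler's identity also shows that $(H_iJ_{ji})(p)$ is a non-zero multiple of $f_i(p)$. Thus $f_i(p)\sigma_i(p)\ne0$.

Let $X$ be the linear form vanishing at $p$. The form
$$(J_{ij}/X)\prod_{l\ne i,j}\ell_l$$
has bidegree $(r(d-1)-1,\,r-2)$ and vanishes at every node except the chosen one. Multiply it by a form which is non-zero at that node, to obtain a $G$ of the required bidegree. The limit (3.3) then violates the matching condition at exactly this one node.

It follows that the limits (3.2) and (3.3) span $V$. Hence $\Phi(m)$ is surjective for large $m$. ∎

## 4. Some tickets

### a. Every finite set

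The following is Conjecture 1 of [11], with the addition that two variables suffice.

**Theorem 3.** *Every finite set $A$ of positive integers is the ticket of a family of binary forms.*

We use one result from algebraic geometry. A smooth hypersurface of degree $m\le h$ in $\mathbf P^h$, $h\ge2$, is Fano and hence rationally connected [2], [8]. Consequently, any finite set of its points lies in the image of a morphism from $\mathbf P^1$ to it [7, IV.3.9].

*Proof.* The empty set is the ticket of $\{x,y\}$. Next suppose $A=\{m\}$. Put $h=\max(m,2)$, and let $Z\subset\mathbf P^h$ be the hypersurface $z_0^m+\dots+z_h^m=0$.

We claim that $z_0^k,\dots,z_h^k$ are independent on $Z$ for each $k\ne m$. Suppose that $\sum c_iz_i^k$ vanishes on $Z$.

- If $m\nmid k$, use points with only two non-zero coordinates. They give $c_i+c_j\zeta^k=0$ for every root $\zeta$ of $\zeta^m=-1$. Since $\zeta^k$ takes at least two values, $c_j=0$.
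- If $k=lm$ with $l\ge2$, use points with only three non-zero coordinates. The independence of $u^l$, $v^l$ and $(u+v)^l$ shows that the three corresponding coefficients vanish.

This proves the claim. For each $k\ne m$ with $k\le h^2-1$, choose $h+1$ points of $Z$ at which the $k$-th powers of the coordinates form an invertible matrix. Take a morphism $\mathbf P^1\to Z$ through all these points. Its coordinates are binary forms whose $m$-th powers sum to zero, and whose $k$-th powers are independent for all the chosen $k$. In particular, they are pairwise non-proportional. By (1.2), their ticket is $\{m\}$.

For general $A$, take one such family for each $m\in A$, each in its own pair of variables. Powers from different families have no monomial in common. So the union, which has $r\ge3|A|$ members, has dependent $k$-th powers exactly for $k\in A$.

For each $k\notin A$ with $k\le r(r-2)$, choose $r$ points of $\mathbf C^{2|A|}$ which witness the independence of the $k$-th powers. Restrict to a polynomial curve through all these points, and homogenize to a common degree. The resulting binary forms are pairwise non-proportional, and by (1.2) their ticket is $A$. ∎

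### b. Long runs

Reznick asked whether a ticket can contain more than $r-2$ consecutive integers. It can.

**Example 3.** Let $F$ consist of $x^3y^3$, $x^4y^2$ and the three binomials $p_\zeta=x^6+\zeta y^6$ with $\zeta^3=1$. Then
$$\sum\zeta p_\zeta=0,\quad \sum\zeta^{-1}p_\zeta^2=6(x^3y^3)^2,\quad \sum\zeta^{-1}p_\zeta^3=9(x^4y^2)^3,\quad \sum\zeta^{-2}p_\zeta^4=18(x^3y^3)^4 .$$
So $r=5$ and $T(F)\supseteq\{1,2,3,4\}$.

The general construction uses Molluzzo's device of averaging over roots of unity, as in Examples 8 and 12 of [11]. The new point is that very few monomials are needed.

**Theorem 4.** *For every large $r$ there is a family of $r$ binary forms whose ticket contains all positive integers up to $2r-O(r/\log r)$.*

*Proof.* Fix $q\ge3$ and put $d=(2q)!$. Take the $q$ binomials $x^d+\zeta y^d$ with $\zeta^q=1$. Add the distinct monomials among
$$M_e=x^{d-a_e}y^{a_e},\qquad a_e=d\lfloor e/2\rfloor/e,$$
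where $e$ runs over the prime powers less than $2q$. The family has $q+O(q/\log q)$ members.

By Example 2, the binomials alone give a relation for each $m\le q-2$. Now suppose that $e\mid m$ and $m(1+1/e)<2q$, and put $i=m\lfloor e/2\rfloor/e$. Both $i$ and $m-i$ are less than $q$. So $i$ is the only integer in $[0,m]$ in its residue class modulo $q$, and
$$\sum_{\zeta^q=1}\zeta^{-i}(x^d+\zeta y^d)^m=q\binom miM_e^m .$$

By Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,e)=O(e)$, every $m\ge q-1$ has a prime power divisor $e\ge c\log q$, for an absolute constant $c>0$. Hence the ticket contains every $m$ up to $2q-O(q/\log q)$. Adding members cannot shrink a ticket, so we may reach any prescribed large $r$. ∎

## 5. Limitations and open questions

Two kinds of family escape Theorem 1: those of very large degree, and those in which many members share a factor. Theorem 2 covers only part of the first kind. Molluzzo's families are of both kinds, so they cannot be dismissed as artificial.

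**Question 1.** Is $\omega(F)=O(r^3)$ for every family, with an absolute constant?

A positive answer would give $|T(F)|=O(r^{3/2})$ without restriction. Molluzzo's exponents are consistent with it, since each contributes only $O(r^2)$ times its number of relations.

The weight does not distinguish many relations at a few small exponents from single relations at many large ones. Example 2 already has cubic weight, so a better bound on the weight cannot lower the exponent $3/2$. Theorem 4 is the best lower bound I know, and Reznick's question remains open even in the following form.

**Question 2.** Is $|T(F)|=O(r)$ for pairwise coprime forms of fixed degree?
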